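# A short proof of Poincaré duality for Cuntz–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie, Robertson and Sims showed that Poincaré duality passes from a coefficient algebra to a Cuntz–Pimsner algebra, provided the duality is invariant and one is given both a compatible K-homology class and a compatible K-theory class. We prove their theorem with a single five-lemma diagram. The proof shows that either class alone suffices. A separate Mayer–Vietoris argument shows that compatible classes always exist.

## 1. Results

### Notation

All C\*-algebras are separable and $\otimes$ is the minimal tensor product. We write $KK=KK_0\oplus KK_1$, regard its elements as morphisms, and compose them from right to left.

A *duality of degree $n$* between $C$ and $D$ is a pair of classes $\varepsilon\in KK_n(C\otimes D,\mathbb C)$ and $\eta\in KK_n(\mathbb C,D\otimes C)$ such that

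$$
z:=(\varepsilon\otimes 1_C)(1_C\otimes\eta),\qquad z':=(1_D\otimes\varepsilon)(\eta\otimes 1_D)
$$

satisfy $z=1_C$ and $z'=(-1)^n1_D$. This is the definition of Poincaré duality in [RRS], with the two factors in the target of $\eta$ flipped.

Throughout, $(\mu,\beta)$ is a duality of degree $d$ between $A$ and $B$. We fix correspondences $E$ over $A$ and $F$ over $B$ whose left actions are injective, nondegenerate and by compact operators. They define classes $[E]\in KK_0(A,A)$ and $[F]\in KK_0(B,B)$. Put $P=\mathcal O_E$ and $Q=\mathcal O_F$. Let

$$
i\colon A\to P,\qquad j\colon B\to Q,\qquad e\in KK_1(P,A),\qquad f\in KK_1(Q,B)
$$

be the inclusions and the classes of the Toeplitz extensions. As in [RRS], the use of $e$ and $f$ presupposes that these extensions have $KK_1$-classes, that is, that they are semisplit. This is automatic when $A$ and $B$ are nuclear. We do not assume nuclearity, units or the UCT.

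The *invariance conditions* are

$$
\mu([E]\otimes1)=\mu(1\otimes[F]),\tag{1}
$$

$$
(1\otimes[E])\beta=([F]\otimes1)\beta.\tag{1$'$}
$$

The *compatibility conditions* on $\Delta\in KK_{d+1}(P\otimes Q,\mathbb C)$ and $\delta\in KK_{d+1}(\mathbb C,Q\otimes P)$ are

$$
\Delta(i\otimes1)=\pm\,\mu(1\otimes f),\qquad \Delta(1\otimes j)=\pm\,\mu(e\otimes1),\tag{2}
$$

$$
(f\otimes1)\delta=\pm\,(1\otimes i)\beta,\qquad (1\otimes e)\delta=\pm\,(j\otimes1)\beta.\tag{2$'$}
$$

The four signs are arbitrary and independent.

### Previous results

Building on Kaminker and Putnam's duality for Cuntz–Krieger algebras [KP], Rennie, Robertson and Sims obtained the following, for particular choices of the signs.

**Theorem** ([RRS, Theorems 3.1 and 3.4]). *Let $B=A^{\mathrm{op}}$. Let $F=\overline E^{\mathrm{op}}$, so that $Q\cong\mathcal O_E^{\mathrm{op}}$, or let $E$ be bi-Hilbertian and $F=E^{\mathrm{op}}$.*

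1. *If (1) and (2) hold, then $\Delta$ induces isomorphisms $K_*(P)\to K^{*+d+1}(Q)$ and $K_*(Q)\to K^{*+d+1}(P)$.*
2. *If (1′) and (2′) hold, then $\delta$ induces isomorphisms $K^*(Q)\to K_{*+d+1}(P)$ and $K^*(P)\to K_{*+d+1}(Q)$.*
3. *If all four conditions hold, then $P$ and $Q$ are Poincaré dual.*

They prove parts 1 and 2 by the five lemma. Part 3 has a separate proof. They form the product $w\in KK_0(P,P)$ of $\delta$ and $\Delta$, compute its products with $i$ and $e$, modify $\delta$ by $w^{-1}$, and check the two duality equations by further Kasparov product calculations. They also construct $\delta$ under finite generation hypotheses [RRS, Theorem 4.5]. They construct $\Delta$ for certain crossed products and graph algebras, and state that they have no general method for doing so.

Some related abstract results are known. Kaminker and Schochet [KS] show that nuclear UCT algebras with finitely generated K-theory have duals. Pennig and Sogabe [PS] show, for nuclear UCT algebras, that the mapping cones of dual \*-homomorphisms are dual up to suspension. The bare existence of a duality between $P$ and $Q$ can also be deduced from general facts about duals of cofibres, using the stable ∞-categorical refinement of $KK$ [BEL]. We use none of these results.

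### What is new

**Theorem A.**

*(a) If (1) holds, every $\Delta$ satisfying (2) is one half of a duality between $P$ and $Q$.*

*(b) If (1′) holds, every $\delta$ satisfying (2′) is one half of a duality between $P$ and $Q$.*

This contains all three parts of the theorem above. The simplification is to apply the five lemma to $KK$-groups with coefficients. It then yields the duality itself, and the separate proof of part 3 disappears. No second class has to be supplied, no product has to be inverted, and the signs in (2) and (2′) play no role. The complete proof is in Section 3.

Section 4, which is not needed for Theorem A, supplies the missing general construction of $\Delta$.

**Theorem B.** *Conditions (1) and (1′) are equivalent. If they hold, there is a duality $(\Delta,\delta)$ between $P$ and $Q$ satisfying (2) with signs $(+,+)$ and (2′) with signs $(+,-)$.*

These are the signs of [RRS, Theorem 3.4]. In particular, invariance alone implies the conclusion of part 3, for both choices of $F$.

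The tools are classical. Lemma 1 is the usual Yoneda description of a duality; see [EEK, §1], [KS, §2] and [PS, §3]. The gluing in Section 4 is a K-homology version, for Toeplitz extensions, of a construction from stable homotopy theory [Sw, Chapter 14], [May], which [PS] adapted to mapping cones of C\*-algebras. We prove both in full.

## 2. Standard facts

We use the following three facts, which also underlie [RRS].

**(K1) Products** [Ka], [Bl, §18]. Under $\otimes$, $KK$ is a $\mathbb Z/2$-graded symmetric monoidal category. In particular, homogeneous classes satisfy the interchange law

$$
(x\otimes1)(1\otimes y)=(-1)^{|x||y|}(1\otimes y)(x\otimes1).
$$

**(K2) Excision** [CS], [Bl, §19.5]. Let $0\to I\to T\to R\to0$ be semisplit, meaning that it has a completely positive contractive section. It has a class $\partial\in KK_1(R,I)$, natural for morphisms of semisplit extensions. The functors $KK(X,-)$ and $KK(-,Y)$ turn the periodic sequence

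$$
\cdots\to I\to T\to R\xrightarrow{\ \partial\ }I\to T\to\cdots
$$

into exact sequences. Tensoring with a C\*-algebra gives a semisplit extension with class $1\otimes\partial$ or $\partial\otimes1$.

**(K3) The Toeplitz algebra** [Pi, §4]. Let $0\to I\to T\xrightarrow{p}P\to0$ be the Toeplitz extension of $E$, and let $m\in KK_0(I,A)$ be the Morita equivalence given by the Fock module. The inclusion $k\colon A\to T$ has an inverse $r\in KK_0(T,A)$, and

$$
r|_I=um,\qquad\text{where } u=1-[E].
$$

By definition, $i=pk$ and $e=m\partial$. For $F$ we write $0\to J\to U\xrightarrow{q}Q\to0$, with classes $m',k',r',\partial'$, and we put $v=1-[F]$.

## 3. Proof of the Rennie–Robertson–Sims theorem

Homogeneous classes $\varepsilon\colon C\otimes D\to\mathbb C$ and $\eta\colon\mathbb C\to D\otimes C$ define, for all $X$ and $Y$, the slant products

$$
\varepsilon_\sharp\colon KK(X,Y\otimes C)\to KK(X\otimes D,Y),\qquad x\mapsto(1_Y\otimes\varepsilon)(x\otimes1_D),
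$$

$$
\eta_\sharp\colon KK(X\otimes D,Y)\to KK(X,Y\otimes C),\qquad y\mapsto(y\otimes1_C)(1_X\otimes\eta).
$$

**Lemma 1.** *The class $\varepsilon$ is half of a duality if and only if $\varepsilon_\sharp$ is bijective for all $X,Y$. The same holds for $\eta$.*

*Proof.* For any $\varepsilon$ and $\eta$ of degree $n$, one use of the interchange law gives each of

$$
\varepsilon_\sharp\eta_\sharp(y)=(-1)^{n|y|}\,y(1_X\otimes z'),\qquad
\eta_\sharp\varepsilon_\sharp(x)=(-1)^{n|x|}\,(1_Y\otimes z)x.\tag{3}
$$

So both maps are bijective if $(\varepsilon,\eta)$ is a duality.

For the converse, note that $z=\eta_\sharp(\varepsilon)$ and $z'=\varepsilon_\sharp(\eta)$. If $\varepsilon_\sharp$ is always bijective, choose $\eta$ with $z'=(-1)^n1_D$. Then (3) gives $\varepsilon_\sharp(z)=\varepsilon=\varepsilon_\sharp(1_C)$, so $z=1_C$.

If $\eta_\sharp$ is always bijective, choose $\varepsilon$ with $z=1_C$. Then (3) gives $\eta_\sharp(z')=(-1)^n\eta=\eta_\sharp((-1)^n1_D)$, so $z'=(-1)^n1_D$. ∎

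**Proof of Theorem A.** Fix $X$ and $Y$. Put $H(Z)=KK(X,Y\otimes Z)$ and $G(Z)=KK(X\otimes Z,Y)$, with induced maps $g_*x=(1_Y\otimes g)x$ and $h^*y=y(1_X\otimes h)$. For (a), consider the diagram

$$
\begin{array}{ccccccccc}
H(A)&\xrightarrow{u_*}&H(A)&\xrightarrow{i_*}&H(P)&\xrightarrow{e_*}&H(A)&\xrightarrow{u_*}&H(A)\\[2pt]
\downarrow{\scriptstyle\mu_\sharp}&&\downarrow{\scriptstyle\mu_\sharp}&&\downarrow{\scriptstyle\Delta_\sharp}&&\downarrow{\scriptstyle\mu_\sharp}&&\downarrow{\scriptstyle\mu_\sharp}\\[2pt]
G(B)&\xrightarrow{v^*}&G(B)&\xrightarrow{f^*}&G(Q)&\xrightarrow{j^*}&G(B)&\xrightarrow{v^*}&G(B).
\end{array}
$$

The rows are exact: apply (K2) to the two Toeplitz extensions, tensored with $Y$ and $X$ respectively, and use the equivalences in (K3).

For any pairing $\varepsilon$, the definitions and the interchange law give

$$
\varepsilon_\sharp\, g_*=\big(\varepsilon(g\otimes1)\big)_\sharp,\qquad
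h^*\varepsilon_\sharp=\pm\big(\varepsilon(1\otimes h)\big)_\sharp,
$$

where the sign depends only on degrees. So the two outer squares commute by (1), and the two inner squares commute up to sign by (2).

The map $\mu_\sharp$ is bijective by Lemma 1. The five lemma, applied in each degree, is unaffected by signs, so $\Delta_\sharp$ is bijective. Since $X$ and $Y$ were arbitrary, Lemma 1 proves (a).

For (b), keep the rows and replace the vertical arrows by the upward arrows $\beta_\sharp$ and $\delta_\sharp$. We have

$$
\eta_\sharp\, h^*=\big((h\otimes1)\eta\big)_\sharp,\qquad g_*\eta_\sharp=\pm\big((1\otimes g)\eta\big)_\sharp .
$$

So the squares commute up to sign by (1′) and (2′), and we conclude in the same way. ∎

**The statement in [RRS].** Part 3 follows from either (a) or (b). The first isomorphism in each of parts 1 and 2 is the case $X=Y=\mathbb C$ of the diagram. The second follows by exchanging $(A,E)$ with $(B,F)$, since flipping the tensor factors preserves all hypotheses once $\beta$ is multiplied by $(-1)^d$.

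It remains to identify $Q$ with $\mathcal O_E^{\mathrm{op}}$ when $F=\overline E^{\mathrm{op}}$. The map $a\mapsto(a^*)^{\mathrm{op}}$ identifies the complex conjugate of any C\*-algebra with its opposite. Under this identification $\overline E^{\mathrm{op}}$ is, by definition, the complex conjugate of the correspondence $E$. The Fock construction commutes with complex conjugation, so $Q\cong\mathcal O_E^{\mathrm{op}}$.

This completes the proof of [RRS, Theorems 3.1 and 3.4], and also of the variant for general $B$ in [RRS, Theorem A.1].

## 4. Compatible classes always exist

### Construction of $\Delta$

Assume (1). Let $L=I\otimes U+T\otimes J$, a closed ideal of $T\otimes U$. Let $s$ and $s'$ be completely positive contractive sections of $p$ and $q$. The bounded map

$$
\mathrm{id}-sp\otimes s'q=(\mathrm{id}-sp)\otimes\mathrm{id}+sp\otimes(\mathrm{id}-s'q)
$$

takes values in $L$ and fixes $\ker(p\otimes q)$ pointwise. Hence this kernel is $L$, and

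$$
0\to L\to T\otimes U\to P\otimes Q\to0\tag{4}
$$

is an extension, semisplit by $s\otimes s'$. Call its class $\partial_L$.

Define

$$
\nu_1=\mu(m\otimes r')\in K^d(I\otimes U),\qquad \nu_2=\mu(r\otimes m')\in K^d(T\otimes J).
$$

By (K3), their restrictions to $I\otimes J$ are $\mu(1\otimes v)(m\otimes m')$ and $\mu(u\otimes1)(m\otimes m')$. Condition (1) says exactly that these agree.

We claim that $\nu_1$ and $\nu_2$ have a common extension $\nu\in K^d(L)$. Consider the morphism of extensions

$$
\begin{array}{ccccccccc}
0&\to&I\otimes J&\to&I\otimes U&\xrightarrow{1\otimes q}&I\otimes Q&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&T\otimes J&\to&L&\xrightarrow{1\otimes q}&I\otimes Q&\to&0 .
\end{array}
$$

Both rows are semisplit by $1\otimes s'$. Call their classes $\partial_1$ and $\partial_2$. Naturality and exactness give

$$
\nu_2\partial_2=(\nu_2|_{I\otimes J})\partial_1=(\nu_1|_{I\otimes J})\partial_1=0,
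$$

so $\nu_2$ extends to some $\nu_0\in K^d(L)$. The class $\nu_1-\nu_0|_{I\otimes U}$ vanishes on $I\otimes J$, so it is the pullback of some $\gamma\in K^d(I\otimes Q)$. Adding the pullback of $\gamma$ along $L\to I\otimes Q$ to $\nu_0$ gives the required $\nu$.

Now put

$$
\Delta=\nu\,\partial_L\in K^{d+1}(P\otimes Q).
$$

The extension $0\to T\otimes J\to T\otimes U\to T\otimes Q\to0$ maps to (4), by the identity in the middle. Naturality gives

$$
\Delta(p\otimes1)=\nu_2(1\otimes\partial')=\mu(1\otimes f)(r\otimes1).
$$

Composing with $k\otimes1$ yields $\Delta(i\otimes1)=\mu(1\otimes f)$. In the same way, the extension $0\to I\otimes U\to T\otimes U\to P\otimes U\to0$ gives

$$
\Delta(1\otimes q)=\nu_1(\partial\otimes1)=\mu(e\otimes1)(1\otimes r'),
$$

and hence $\Delta(1\otimes j)=\mu(e\otimes1)$.

Thus (2) holds with signs $(+,+)$. By Theorem A, $\Delta$ belongs to a duality $(\Delta,\delta)$.

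### The conditions on $\beta$ and $\delta$

The rest of Theorem B follows by transposition.

**Lemma 2.** *Let $(\varepsilon,\eta)$ be a duality of degree $n$ between $C$ and $D$, and $(\varepsilon',\eta')$ one of degree $n'$ between $C'$ and $D'$. Let $g\colon C\to C'$ and $h\colon D'\to D$ satisfy $|g|+n'\equiv|h|+n \pmod 2$. Then*

$$
\varepsilon'(g\otimes1)=\varepsilon(1\otimes h)\iff(1\otimes g)\eta=(-1)^{|g|(n+n')}(h\otimes1)\eta'.
$$

*Proof.* Define $t\colon KK(C\otimes D',\mathbb C)\to KK(\mathbb C,D\otimes C')$ by

$$
t(\pi)=\big(1_D\otimes\eta'_\sharp(\pi)\big)\eta.
$$

Up to a flip and a sign, this is $\eta'_\sharp$ followed by a slant product for the flipped duality between $D$ and $C$. It is therefore bijective by Lemma 1.

Since $\varepsilon'(g\otimes1)=\varepsilon'_\sharp(g)$, formula (3) gives

$$
t\big(\varepsilon'(g\otimes1)\big)=(-1)^{n'|g|}(1\otimes g)\eta.
$$

Put $\omega=(h\otimes1)\eta'$, which has degree $|g|+n$. The interchange law gives

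$$
t\big(\varepsilon(1\otimes h)\big)=(1_D\otimes\varepsilon\otimes1_{C'})(1_{D\otimes C}\otimes\omega)\eta=(-1)^{n|\omega|}(z'\otimes1_{C'})\omega=(-1)^{n|g|}\omega .
$$

Comparing the two values proves the lemma. ∎

With $(g,h)=([E],[F])$, Lemma 2 shows that (1) and (1′) are equivalent. With $(g,h)=(i,f)$ it gives $(1\otimes i)\beta=(f\otimes1)\delta$. With $(g,h)=(e,j)$ it gives $(1\otimes e)\delta=-(j\otimes1)\beta$. This proves Theorem B. ∎

## 5. Two examples

By Theorem B, only (1) needs to be checked. The resulting classes depend on the choice of $\nu$, and we do not claim to recover the explicit cycles constructed in [RRS].

**Graph algebras.** Let $\Gamma$ be a finite graph without sinks or sources, with range and source maps $\mathrm r$ and $\mathrm s$. Take $A=B=C(\Gamma^0)$ with the duality class $\mu=\sum_{x\in\Gamma^0}\mathrm{ev}_x\otimes\mathrm{ev}_x$. Let $E$ and $F$ be the edge correspondences of $\Gamma$ and $\Gamma^{\mathrm{op}}$. Both sides of (1) equal

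$$
\sum_{g\in\Gamma^1}\mathrm{ev}_{\mathrm r(g)}\otimes\mathrm{ev}_{\mathrm s(g)}.
$$

Hence $C^*(\Gamma)$ and $C^*(\Gamma^{\mathrm{op}})$ are dual. This is [RRS, Corollary 5.12] without its assumption on Watatani indices.

**Crossed products.** Let $M$ be a closed spin$^c$ manifold and $A=B=C(M)$. The duality class $\mu$ is the multiplication map $A\otimes A\to A$ followed by the Dirac class $[M]$; see [Ka, §4]. Let $\alpha$ be the automorphism of $A$ induced by any homeomorphism fixing $[M]$. Then $\mu(\alpha\otimes\alpha)=\mu$, so

$$
\mu(\alpha\otimes1)=\mu(1\otimes\alpha^{-1}).
$$

This is (1) for $E={}_\alpha A$ and $F={}_{\alpha^{-1}}A$. Both $P$ and $Q$ are isomorphic to $C(M)\rtimes_\alpha\mathbb Z$, which is isomorphic to its opposite algebra. Hence this crossed product is Poincaré self-dual. In [RRS, Corollary 5.2] this conclusion is obtained for isometries.
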